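\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,stmaryrd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{riddle}[theorem]{Riddle}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\diver}{\operatorname{div}}
\def\bbQ{{\mathbb Q}}
\def\bbZ{{\mathbb Z}}
\def\bbF{{\mathbb F}}
\def\kk{{\Bbbk}}
\def\pp{{\mathfrak p}}
\def\calA{{\mathcal A}}
\def\calC{{\mathcal C}}
\def\calF{{\mathcal F}}
\def\Kb{{\mathcal K^{bh}}}
\def\Kr{{\mathcal K^{rbh}}}
\def\Kz{{\mathcal K^{rbh}_0}}
\def\FL{\mathit{FL}}
\def\CWr{\mathit{CW}^{\,r}}

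\begin{document}

\title[Balloons and Hoops without Ribbons]{Balloons and Hoops without
Ribbons, Nilpotent Torsion, and Finite Type Invariants over the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bar-Natan's tree-and-wheel invariant $\zeta$ is defined on presentations of
ribbon-knotted balloons and hoops in 4-space. That it is a topological
invariant, and a universal one of finite type, was conditional on a
Reidemeister-type conjecture which is still open. We remove this condition,
and we extend $\zeta$, with all of its composition laws, to balloons that are
not ribbon. The wheels turn out to be a torsion of the Alexander module over
nilpotent group rings, so $\zeta$ depends only on the fundamental group with
its meridians and hoops.

In the ribbon case $\zeta$ determines all finite type invariants with values
in any abelian group. For a single balloon, ribbon or not, the same holds once
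the ribbon-move class is given. For two non-ribbon balloons it fails.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{riddle}\label{riddle}
The module $\bbQ[s^{\pm1},t^{\pm1}]/(s-t,\,t^2-t+1)$ has order $1$, this being
the greatest common divisor of its two relations. After setting $s=t$ its
order is $t^2-t+1$. Can it be the Alexander module, relative to the meridians,
of a link of two 2-spheres in $S^4$?
\end{riddle}

The answer is in Section~\ref{ssec:success}. It matters because tubing two
spheres together sets $s=t$, and we are looking for an Alexander invariant
that can be followed through tubings.

In~\cite{BN}, Bar-Natan studies the set $\Kr$ of ribbon-knotted balloons
(2-spheres) and hoops (circles) in $S^4$. He defines a combinatorial model
$\Kz$, which surjects onto $\Kr$, and an invariant $\zeta$ of $\Kz$ with
values in free Lie series (``trees'') and cyclic words (``wheels''). His main
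theorem \cite[Theorem~1.2]{BN} says that $\zeta$ is the logarithm of a
universal finite type invariant of $\Kz$, over $\bbQ$. To read this as a
statement about topology one has to assume his Conjecture~3.7, that
$\Kz\to\Kr$ is injective. This is a form of the injectivity problem for
Satoh's Tube map, which remains open; see~\cite{AMY}. In
\cite[Section~8.2]{BN} he also raises the question of whether the theory
extends beyond ribbon knots. Let $\Kb$ be the set of all knotted balloons and
hoops (KBHs), ribbon or not.

\begin{theorem}\label{thm:ext}
There is an invariant $\zeta$ of $\Kb$ which commutes with all the operations
of~\cite{BN} and whose pullback to $\Kz$ is Bar-Natan's invariant. It depends
only on the fundamental group of the complement, together with the meridians
and the hoops. Its degree $d$ part is of finite type $\le d$ on all of $\Kb$.
\end{theorem}

\begin{theorem}\label{thm:ft}
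Let finite type invariants take values in arbitrary abelian groups.
\begin{enumerate}
\item On $\Kr$, $\zeta$ is the logarithm of a universal finite type invariant,
and the graded quotients of the finite type filtration are free abelian. Two
ribbon KBHs agree on all invariants of type $\le d$ if and only if their
$\zeta$'s agree through degree $d$.
\item Two KBHs with one balloon, ribbon or not, agree on all invariants of
type $\le d$ if and only if their balloons are ribbon-move equivalent and
their $\zeta$'s agree through degree $d$.
\item The analogue of (2) for two balloons is false. There is a 2-link with
$\zeta=0$ which is ribbon-move equivalent to the trivial link, and is
distinguished from it by a $\bbZ/3$-valued invariant of type $\le4$.
\end{enumerate}
\end{theorem}

In particular every finite type invariant of ribbon KBHs is determined by the
marked fundamental group, and every rational one extends to $\Kb$. We bypass
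Conjecture~3.7 of~\cite{BN}; we neither prove nor disprove it.

Parts of $\zeta$ were already known to be topological. The trees are Milnor
invariants (see~\cite{ABMW}), and the commutative reduction of the wheels is
an Alexander polynomial. Finite type invariants of ribbon 2-knots were
introduced in~\cite{HKS}, and Habiro and Shima~\cite{HS} showed that the
Alexander polynomial determines them; Theorem~\ref{thm:ft}(2) extends this to
all 2-knots. For ribbon tubes with several components, Casejuane and
Meilhan~\cite{CM} treat types $\le2$. Ribbon-moves of arbitrary 2-links are
due to Ogasa~\cite{Og}, who showed that there is more than one class of
2-knots.

Our construction also has ancestors. Non-commutative Alexander invariants of
boundary links, where the group maps onto a free group, appear
in~\cite{Fa,GK}. Nozaki, Sato and Suzuki~\cite{NSS} relate a torsion valued in
cyclic words to the 1-loop part of the LMO invariant of homology cylinders.
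Attaching a $K_1$ class to a module through a resolution is the method of
characteristic elements in non-commutative Iwasawa theory~\cite{Ve}. The new
ingredient is Proposition~\ref{prop:flat}, which says that for a group with
$H_2=0$ this class commutes with change of nilpotent quotient. The torsion-free
extension used in its proof is in the spirit of Cochran and Harvey~\cite{CH}.
The reduction of diagrams in Section~\ref{sec:ft} is an integral version of
the arrow calculus of~\cite{HS,BND,MY}.

Sections~\ref{sec:objects} and~\ref{sec:ops} recall the objects and the
operations. The torsion is built in Section~\ref{sec:torsion} and identified
with the wheels in Section~\ref{sec:zeta}. Section~\ref{sec:ex} has three
computations, and Section~\ref{sec:ft} proves Theorem~\ref{thm:ft}. The proof
of Proposition~\ref{prop:flat}, the open questions and our conventions are
left for Section~\ref{sec:odds}.

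\section{The Objects}\label{sec:objects}

\subsection{Knotted Balloons and Hoops}
Let $T$ and $H$ be finite sets. An element of $\Kb(T;H)$ is a smooth embedding
into $S^4$, up to isotopy, of oriented 2-spheres labelled by $T$ and oriented
circles labelled by $H$, each tied to a base point by a string. It lies in
$\Kr(T;H)$ if the spheres form a ribbon link. Hoops and strings are
1-dimensional, so only their homotopy classes in the complement of the
balloons matter.

\subsection{The Fundamental Invariant}
To $K\in\Kb(T;H)$ we attach the triple $\pi(K)=(G;m;l)$. Here $G$ is the
fundamental group of the complement of the balloons, $m_u\in G$ is the
meridian of the balloon $u$ reached along its string, and $l_x\in G$ is the
hoop $x$.

\begin{definition}
The pair $(G,m)$ is \emph{admissible} if $G$ is finitely presented, the $m_u$
are a basis of $H_1(G;\bbZ)$, and $H_2(G;\bbZ)=0$.
\end{definition}

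By Alexander duality the complement of the balloons has $H_1$ free on the
meridians and $H_2=0$. By Hopf's theorem $H_2(G;\bbZ)=0$ too. So the pair
coming from any KBH is admissible, and this is all that the construction of
$\zeta$ will use.

Let $F$ be the free group on the $m_u$. By Stallings' theorem~\cite{St}, for
an admissible pair the map $F\to G$ induces isomorphisms
$F/\gamma_{d+1}F\cong G/\gamma_{d+1}G=:N_d$ of all lower central quotients. In
particular $N_d$ is torsion-free.

Fix a field $\kk$. Let $\Lambda=\kk\langle\!\langle T\rangle\!\rangle$, let
$I_\Lambda$ be its augmentation ideal, and let $\Lambda_d$ be $\Lambda$ modulo
degrees $>d$. Put $\hat u=e^u$ if $\kk=\bbQ$, and $\hat u=1+u$ otherwise. By
Stallings' theorem there is a unique homomorphism
\[ E\colon G\to 1+I_\Lambda\qquad\text{with}\qquad E(m_u)=\hat u. \]
In $\Lambda_d$ it factors through $N_d$, and there $E(G)=E(F)$. If $\kk=\bbQ$
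then $\log E(g)$ lies in the completed free Lie algebra $\FL(T)$.

\section{The Operations}\label{sec:ops}

\subsection{On Balloons and Hoops}
The operations of \cite[Section~3.1]{BN} make no use of the ribbon condition.
Apart from relabellings they are listed below, with their effects on $\pi$ as
given by van Kampen's theorem.
\begin{itemize}
\item The split union $\ast$ takes the free product of the groups.
\item $hm^{xy}_z$ concatenates two hoops, so $l_z=l_xl_y$. The operation
$h\eta^x$ deletes a hoop.
\item $tm^{uv}_w$ tubes two balloons together along their strings. It divides
$G$ by the relation $m_u=m_v$. The operation $t\eta^u$ deletes a balloon, and
divides $G$ by $m_u=1$.
\item $tha^{ux}$ re-routes the string of $u$ along the hoop $x$. It keeps $G$
and $l$, and replaces $m_u$ by $l_x^{-1}m_ul_x$.
\end{itemize}
The operation $tm$ is commutative and associative, and the unknotted balloon
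$t\epsilon_u$ is its unit. Re-routing a merged balloon is the same as
re-routing both of its parts before merging them. The Hopf links
$\rho^\pm_{ux}$ have $G=\langle m_u\rangle$ and $l_x=m_u^{\pm1}$. Together
with the unknotted balloon and hoop they generate $\Kr$
\cite[Theorem~3.4]{BN}, and by definition they generate $\Kz$.

\subsection{On Trees and Wheels}\label{ssec:M}
Take $\kk=\bbQ$. Let $\tr$ be the projection from $\Lambda$ to series of
cyclic words, and let $\CWr(T)$ be the space of such series modulo degrees
$\le1$. The target of $\zeta$ is $M(T;H)=\FL(T)^H\times\CWr(T)$, with elements
$(\lambda;\omega)$. Here $\ast$ joins the $\lambda$'s and adds the $\omega$'s,
$hm^{xy}_z$ sets $\lambda_z=\log(e^{\lambda_x}e^{\lambda_y})$, and $h\eta^x$
forgets $\lambda_x$. The operations $tm^{uv}_w$ and $t\eta^u$ are the
substitutions $u,v\mapsto w$ and $u\mapsto0$. Finally,
\begin{equation}\label{eq:tha}
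 (\lambda;\omega)\sslash tha^{ux}
 =(\lambda;\ \omega+J_u(\lambda_x))\sslash RC_u^{\lambda_x}.
\end{equation}
In this formula $C_u^{-\gamma}$ is the substitution
$u\mapsto e^{-\gamma}ue^{\gamma}$, its inverse is $RC_u^\gamma$, and
\[ J_u(\gamma)=\int_0^1 \diver_u\bigl(\gamma\sslash RC_u^{s\gamma}\bigr)
   \sslash C_u^{-s\gamma}\,ds,
   \qquad \diver_u\gamma=\tr(u\,\partial_u\gamma), \]
where $\partial_u$ is defined by $a=\varepsilon(a)+\sum_v(\partial_va)v$ and
$\varepsilon$ is the augmentation. (On Lie series $\partial_u$ is the
$\sigma_u$ of~\cite{BN}.) Bar-Natan's $\zeta\colon\Kz\to M$ is the
homomorphism with $\zeta(\rho^\pm_{ux})=((x\to\pm u);0)$
\cite[Theorem~5.3]{BN}.

\section{The Torsion Invariant}\label{sec:torsion}

\subsection{A Reidemeister Torsion Failure}
The obvious candidate for the wheels is the Reidemeister torsion of the
complement relative to the meridians. For a 2-knot with Alexander polynomial
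$\Delta$, Levine's duality~\cite{Le} shows that this torsion is
$\Delta(t)/\Delta(t^{-1})$. It is trivial for the spun trefoil, whose wheels
are not. We need the numerator alone, that is, a torsion of the Alexander
module by itself. In the absence of a ribbon presentation this module does not
come with a square presentation matrix, so we will resolve it over nilpotent
group rings.

\subsection{Small Modules}
Let $N$ be a finitely generated torsion-free nilpotent group, let $R$ be
$\bbZ$ or $\kk$, and let $I$ be the augmentation ideal of $RN$. We use two
standard facts.
\begin{itemize}
\item[(F1)] $RN$ is a Noetherian domain, and $I$ has the Artin--Rees property:
if $U'\subset U$ are finitely generated modules, then
$U'\cap I^jU\subset IU'$ for large $j$
(\cite[Chapter~11]{Pa}, \cite[Chapter~4]{MR}).
\item[(F2)] Every finitely generated $\kk N$-module has a finite resolution by
finitely generated free modules, and $K_1(\kk N)$ is generated by $\kk^\times$
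and $N$. (The ring $\kk N$ is an iterated twisted Laurent extension of $\kk$,
hence regular, and one applies the twisted Bass--Heller--Swan
theorem~\cite{FH,Wa} repeatedly.)
\end{itemize}
Call a finitely generated $RN$-module $U$ \emph{small} if $IU=U$, and put
$\Sigma=1+I$. The next lemma is essentially Dwyer's~\cite{Dw}.

\begin{lemma}\label{lem:small}
Every element of a small module $U$ is killed by an element of $\Sigma$. The
set $\Sigma$ is a two-sided Ore set, and $\Tor^{RN}_i(R,U)=0$ for all $i$.
\end{lemma}

\begin{proof}
By (F1) submodules of $U$ are small. So $y\in Iy$ for every $y\in U$, which is
the first claim. Applied to the small modules $RN/RN\sigma$ with
$\sigma\in\Sigma$, it gives the left Ore condition. The right one follows
using $n\mapsto n^{-1}$. Localization is flat and $\Sigma$ acts as the
identity on $R$, so
$\Tor^{RN}_i(R,U)=\Tor^{\Sigma^{-1}RN}_i(R,\Sigma^{-1}U)=0$.
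\end{proof}

Now let $(G,m)$ be admissible, and let $I_G$ be the augmentation ideal of
$RG$. The \emph{Alexander module relative to the meridians} is
\[ V=V(G,m):=I_G\Big/\sum_{u\in T}RG\,(m_u-1). \]
For a torsion-free nilpotent quotient $N$ of $G$, write
$V_N=RN\otimes_{RG}V$ and $\Omega_N=RN\otimes_{RG}I_G$. Choose a $K(G,1)$
complex $Y$ with one vertex and finite 2-skeleton, containing the wedge $W$ of
the circles $m_u$. Then $V_N=H_1(Y,W;RN)$ and $\Omega_N=H_1(Y,\mathrm{pt};RN)$.

\begin{lemma}\label{lem:H2}
The modules $V_N$ and $H_2(Y,W;RN)$ are small, and the elements $m_u-1$ give
an exact sequence $0\to(RN)^T\to\Omega_N\to V_N\to0$.
\end{lemma}

\begin{proof}
Both modules are finitely generated, by (F1). Admissibility gives
$H_1(Y,W;R)=H_2(Y,W;R)=0$. Hence $V_N$ is small. Since $\Tor_*(R,V_N)=0$, the
universal coefficient spectral sequence gives
$R\otimes_{RN}H_2(Y,W;RN)=H_2(Y,W;R)=0$. In the exact sequence of the triple
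$(Y,W,\mathrm{pt})$, the small module $H_2(Y,W;RN)$ must map to zero in the
torsion-free module $H_1(W,\mathrm{pt};RN)=(RN)^T$.
\end{proof}

\subsection{A Nilpotent Success}\label{ssec:success}
From here until Section~\ref{sec:odds} we take $R=\kk$.

\begin{proposition}\label{prop:flat}
Let $(G,m)$ be admissible, and let $G\to N'\to N$ be surjections with $N'$ and
$N$ torsion-free nilpotent. Then $\Tor_i^{\kk N'}(\kk N,V_{N'})=0$ for all
$i>0$. Hence tensoring a free resolution of $V_{N'}$ with $\kk N$ gives a free
resolution of $V_N$.
\end{proposition}

The proof is in Section~\ref{ssec:flat}.

\medskip\noindent{\bf Solution of Riddle~\ref{riddle}.} No. Take $N'=\bbZ^2$
and $N=\bbZ^2/\langle st^{-1}\rangle$. The proposition says that $s-t$ acts
injectively on the Alexander module.\medskip

Let $\Wh_d(T)$ be the quotient of $K_1(\Lambda_d)$ by the classes of
$\kk^\times$ and $E(F)$. Choose a finite based free resolution $P$ of
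$V_{N_d}$. By Lemmas~\ref{lem:small} and~\ref{lem:H2}, $\kk\otimes P$ is
acyclic. So is $\Lambda_d\otimes_{\kk N_d}P$, because $\Lambda_d$ has a finite
filtration with trivial quotients.

\begin{definition}
$\tau_d(G,m)\in\Wh_d(T)$ is the torsion~\cite{Mi} of
$\Lambda_d\otimes_{\kk N_d}P$. It is normalized so that a complex in degrees
$1$ and $0$ has the class of its matrix.
\end{definition}

Any two choices of $P$ are homotopy equivalent over $\kk N_d$, so their
torsions differ by an element of the image of $K_1(\kk N_d)$. By (F2) this
image is trivial in $\Wh_d(T)$. Thus $\tau_d$ is well defined. By
Proposition~\ref{prop:flat}, $\tau_{d+1}$ reduces to $\tau_d$.

The elements $\hat t-1$, $t\in T$, are a basis of $I_\Lambda$ as a left
$\Lambda$-module. Define $D_t$ by $a=\varepsilon(a)+\sum_t(D_ta)(\hat t-1)$.

\begin{proposition}\label{prop:ops}
The torsion behaves as follows.
\begin{enumerate}
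\item Dividing $G$ by $m_u=m_v$, or by $m_u=1$, changes $\tau_d$ by the
substitution $u,v\mapsto w$, or $u\mapsto0$.
\item The torsion of a free product is the product of the torsions.
\item Let $m'_s=g_s^{-1}m_sg_s$ for $s\in T$. Let $\theta$ be the inverse of
the substitution $s\mapsto E(g_s)^{-1}sE(g_s)$, and let $X$ be the matrix
\[ X_{st}=E(g_s)^{-1}\bigl(\delta_{st}+(\hat s-1)D_tE(g_s)\bigr). \]
Then the expansion of $(G,m')$ is $\theta\circ E$, and
$\tau_d(G,m')=\theta\bigl(\tau_d(G,m)\,[X]\bigr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $G'$ be the quotient by the relator $r$, which is $m_um_v^{-1}$ or
$m_u$. It is admissible by the five-term exact sequence, as $r$ is primitive
in $H_1(G)$. The module $I_{G'}$ is $\kk G'\otimes_{\kk G}I_G$ modulo $r-1$,
and $r-1$ is a combination of the $m_s-1$. Hence
$V(G')=\kk G'\otimes_{\kk G}V(G)$. Apply Proposition~\ref{prop:flat} to
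$G\to N_d(G)\to N_d(G')$. It shows that a resolution for $G$ specializes to
one for $G'$. By uniqueness, $E$ specializes by the stated substitution.

(2) The module $V(G_1\ast G_2)$ is the sum of the modules induced from the
$V(G_i)$. Each $N_d(G_i)$ is a retract, hence a subgroup, of
$N_d(G_1\ast G_2)$. So induction is exact, and we may induce and add the two
resolutions.

(3) We have $\theta E(m_s')=\hat s$, which gives the first claim. For the
second it suffices to compare the two torsions using the same map $E$. Let
$N=N_d$ and let $Q$ be a finite free resolution of $\Omega_N$. The two maps
$(\kk N)^T\to\Omega_N$ given by $m$ and $m'$ lift to chain maps into $Q$. By
Lemma~\ref{lem:H2} their cones resolve $V(G,m)_N$ and $V(G,m')_N$. Over
$\Lambda_d$ the cones are acyclic, so both maps become homotopy equivalences.
Therefore the $m_t-1$ and the $m'_s-1$ are two bases of
$\Lambda_d\otimes\Omega_N$, and the two torsions differ by the matrix
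expressing the second basis in the first.

To find this matrix apply the map
$\Lambda_d\otimes\Omega_N\to\Lambda_d\otimes_\Lambda I_\Lambda$ induced by
$E$, which sends the basis $m_t-1$ to the basis $\hat t-1$. With $g=E(g_s)$,
\[ E(m_s')-1=g^{-1}(\hat s-1)+g^{-1}(\hat s-1)(g-1)
   =\sum_tX_{st}(\hat t-1).\qedhere \]
\end{proof}

\section{The Spice and the Invariant $\zeta$}\label{sec:zeta}

In this section $\kk=\bbQ$. For an invertible matrix $X$ over $\Lambda_d$, let
$\tr\log X$ be the cyclic word trace of $\log(\varepsilon(X)^{-1}X)$. By the
Baker--Campbell--Hausdorff formula this is a homomorphism on $K_1(\Lambda_d)$.
It vanishes on $\bbQ^\times$ and sends $E(F)$ into degree $1$. Hence the
classes $\tr\log\tau_d(G,m)$ are the truncations of a single series
\[ \omega(G,m)\in\CWr(T). \]
To compare $\omega$ with the wheels of~\cite{BN} we evaluate the integral
$J_u$, which Bar-Natan calls the ``spice''. It is a relative of the Jacobian
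cocycle of Alekseev and Torossian~\cite{AT}.

\begin{lemma}\label{lem:J}
For $\gamma\in\FL(T)$ we have
$J_u(\gamma)=\tr\log\bigl(1+u\,\partial_ue^\gamma\bigr)$.
\end{lemma}

\begin{proof}
Put $g=e^{s\gamma}$, $C=C_u^{-s\gamma}$ and $\gamma'=C^{-1}(\gamma)$. The
integrand of $J_u$ is
$C\tr(\partial_u\gamma'\cdot u)=\tr\bigl(C(\partial_u\gamma')g^{-1}ug\bigr)$.
Applying $C$ to $\gamma'=\sum_v(\partial_v\gamma')v$ gives
\[ \gamma=C(\partial_u\gamma')\,g^{-1}ug+\sum_{v\ne u}C(\partial_v\gamma')\,v. \]
Since $\partial_u(ab)=a\,\partial_ub+\varepsilon(b)\,\partial_ua$, it follows
that $\partial_u\gamma=C(\partial_u\gamma')\,g^{-1}(1+u\,\partial_ug)$. So the
integrand equals
\[ \tr\bigl(\partial_u\gamma\,(1+u\,\partial_ug)^{-1}ug\bigr)
 =\tr\bigl((1+u\,\partial_ug)^{-1}\,ug\,\partial_u\gamma\bigr). \]
As $\frac{d}{ds}\partial_ug=\partial_u(g\gamma)=g\,\partial_u\gamma$, this is
$\frac{d}{ds}\tr\log(1+u\,\partial_ug)$. Integrate from $0$ to $1$.
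\end{proof}

\begin{definition}
For $K\in\Kb(T;H)$ with $\pi(K)=(G;m;l)$, set
\[ \zeta(K):=\bigl((x\to\log E(l_x))_{x\in H};\ \omega(G,m)\bigr)\in M(T;H). \]
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
By construction $\zeta(K)$ depends only on $\pi(K)$. It clearly commutes with
relabellings, $hm$ and $h\eta$. It commutes with $tm$, $t\eta$ and $\ast$ by
parts (1) and (2) of Proposition~\ref{prop:ops}.

For $tha^{ux}$ use part (3), with $g_u=l_x$ and all other $g_s=1$. Write
$g=E(l_x)=e^{\lambda_x}$. Then $\theta=RC_u^{\lambda_x}$, and $X$ differs from
the identity matrix only in row $u$. Since
$(D_ug)(e^u-1)=(\partial_ug)u$ and $\tr\log(1+ab)=\tr\log(1+ba)$, in $\CWr$ we
get
\[ \tr\log X=\tr\log\bigl(1+(e^u-1)D_ug\bigr)
   =\tr\log(1+u\,\partial_ug)=J_u(\lambda_x). \]
This is formula~\eqref{eq:tha}.

On $\rho^\pm_{ux}$ and on the units we have $G=F$, so $V=0$ and $\omega=0$.
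Thus the pullback of $\zeta$ to $\Kz$ is a homomorphism with Bar-Natan's
values on the generators, and so it is his invariant. The finite type property
is proved in Lemma~\ref{lem:tame}.
\end{proof}

\section{Some Computational Examples}\label{sec:ex}

Given a presentation of $G$ whose generators include the $m_u$, the module $V$
is presented by the Fox derivatives of the relators with respect to the other
generators.

\subsection{One Balloon}
Here $N_d=\langle t\rangle$ is infinite cyclic and $V_{N_d}$ is the rational
Alexander module of the 2-knot. So $\omega$ is $\log(\Delta(e^u)/\Delta(1))$
without its linear term, where $\Delta$ is the order of that module.

\subsection{A Wheel}\label{ssec:wheel}
Start with unknotted, unlinked balloons labelled by $T$, and one more with
meridian $y$. For $h\in F$, re-route the string of the extra balloon along
$hy$ and merge it into $u\in T$. Call the result $K_u(h)$. Its group is
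$\langle F,y\mid yhy=hym_u\rangle$, so $V$ is cyclic with the one relation
\[ 1+(y-1)h=1+h(ym_uy^{-1}-1). \]
The wheels $\omega$ are $\tr\log$ of the expansion of this element.

Let $h=m_{v_1}\cdots m_{v_r}$, where $r\ge1$, and suppose first that
$u,v_1,\dots,v_r$ are distinct. As $y$ is conjugate to $m_u$, we have
$E(ym_uy^{-1})-1=u+(\text{terms with at least two }u\text{'s})$. Hence
\[ \exp\omega=1+\tr(e^{v_1}\cdots e^{v_r}u)
   +(\text{terms with at least two }u\text{'s}), \]
where $\exp$ is taken in the completed symmetric algebra of $\CWr$. Omitting
$m_{v_i}$ from $h$ sets $v_i=0$. So the alternating sum over all omissions
retains just the terms that contain every $v_i$:
\begin{equation}\label{eq:wheel}
 \sum_{J\subset\{1,\dots,r\}}(-1)^{r-|J|}
 \exp\omega\Bigl(K_u\Bigl(\prod_{i\in J}m_{v_i}\Bigr)\Bigr)
 =\tr(uv_1\cdots v_r)+\text{higher degrees}.
\end{equation}
Applying $tm$ shows that \eqref{eq:wheel} also holds with repeated labels.

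\subsection{A Link Visible Modulo 3}\label{ssec:three}
The 2-twist-spun trefoil $J$ has group
$\langle t,a\mid a^3,\ tat^{-1}a\rangle$, with meridian $t$. Take two parallel
copies of $J$ with opposite orientations, whose strings run in one normal
disk. Their meridians satisfy $t=m_1m_2^{-1}$. Add a split unknotted balloon
$v$.

Merging the two copies into one balloon $u$ gives the trivial link $K_0$,
since $u$ then bounds the ball $(J\setminus\text{disk})\times[0,1]$. If we
first re-route the second copy along $m_v$, we get a link $K_1$ with group
\[ \langle m_u,m_v,a\mid a^3,\ cac^{-1}a\rangle,
   \qquad c=m_um_vm_u^{-1}m_v^{-1}. \]
The element $a$ dies in $N=N_d$, so $V_N=\kk N/(3,\,1+c)$. Over $\bbQ$ this
vanishes, and $\zeta(K_1)=0=\zeta(K_0)$. Over $\bbF_3$ we get
$\tau_d(K_1)=[1+E(c)]$.

For $\kk=\bbF_3$ define
$\varrho\colon\Lambda_4\to M_2(\bbF_3[\hbar]/\hbar^5)$ by
$u\mapsto\left(\begin{smallmatrix}0&\hbar\\0&0\end{smallmatrix}\right)$ and
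$v\mapsto\left(\begin{smallmatrix}0&0\\\hbar&0\end{smallmatrix}\right)$. Then
$\det\varrho$ is $1$ on $\bbF_3^\times$ and on $E(F)$, so it is defined on
$\Wh_4$. For $K\in\Kb(u,v;\emptyset)$ let $\nu(K)\in\bbF_3$ be the coefficient
of $\hbar^4$ in $\det\varrho(\tau_4(K))$. The matrix $\varrho E(c)$ has
determinant $1$ and trace $2+\hbar^4$. Therefore
\begin{equation}\label{eq:nu}
 \det\bigl(1+\varrho E(c)\bigr)=4+\hbar^4,
 \qquad\nu(K_1)=1,\qquad\nu(K_0)=0.
\end{equation}

\section{The Relation with Finite Type Invariants}\label{sec:ft}

\subsection{The Filtration}
Let $L$ be a KBH with balloons $S$, no hoops, and group $G_L$. Let
$p\colon S\to T$ be a map. We call the elements of $S\sqcup H$ \emph{slots}.
For $g\in G_L^{S\sqcup H}$, define $\Phi_{L,p}(g)\in\Kb(T;H)$ in three steps.
Re-route the string of each $s\in S$ along $g_s$. Merge the balloons of each
fibre $p^{-1}(u)$ into one balloon $u$, an empty fibre giving $t\epsilon_u$.
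Then add the hoops $g_x$. Extend $\Phi_{L,p}$ linearly to the integral group
ring of $G_L^{S\sqcup H}$, and let $I$ now denote the augmentation ideal of
that ring.

\begin{definition}
$\calF_k\subset\bbZ\Kb(T;H)$ is the sum of all the subgroups
$\Phi_{L,p}(I^k)$. The filtration of $\bbZ\Kr(T;H)$ is defined in the same
way, with $L$ restricted to products of $t\epsilon$'s. An invariant is
\emph{of type $\le d$} if it vanishes on $\calF_{d+1}$.
\end{definition}

In the ribbon case the KBHs $\Phi_{L,p}(g)$ include the generators and are
closed under the operations, so they exhaust $\Kr$. The filtration is the
usual one of \cite{HKS} and \cite[Section~7.2]{BN}. Indeed, each letter in the
words $g_i$ is a crossing of a tube or a hoop through a sphere, and deleting
the letter makes the crossing virtual. Alternating sums over the deletions of
$k$ letters span $I^k$. Conversely, once the feet of all tubes of a diagram
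are slid to the base point, a crossing may be represented by several letters.
The alternating sum over $k$ disjoint sets of letters still lies in $I^k$.

In the general case $G_L$ is generated by conjugates of meridians. So
$K-K'\in\calF_1$ exactly when the underlying links are related by passing
tubes through sheets, that is, by Ogasa's ribbon-moves~\cite{Og}.

\subsection{The Expansion}
Let
\[ \calA(T;H)=\bbZ\langle T\rangle^{\otimes H}\otimes
   \Sym\bigl(\bbZ\{\text{cyclic words in $T$ of length}\ge2\}\bigr), \]
graded by the number of letters. It is free abelian on its monomials. With
$\kk=\bbQ$, the exponential of $\zeta=(\lambda;\omega)$ is
\[ Z(K)=\Bigl(\bigotimes_{x\in H}e^{\lambda_x}\Bigr)\otimes\exp\omega
   \ \in\ \prod_k\calA_k(T;H)\otimes\bbQ. \]

\begin{lemma}\label{lem:tame}
The degree $d$ parts of $\zeta$ and $Z$ are of type $\le d$ on $\Kb$. The
invariant $\nu$ of Section~\ref{ssec:three} is of type $\le4$.
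\end{lemma}

\begin{proof}
Fix $L$ and $p$. Call a series-valued function of $g\in G_L^{S\sqcup H}$
\emph{tame} if for each $j$ the linear extension of its degree $j$ part
vanishes on $I^{j+1}$. Constants are tame, and so are the functions
$E(g_i)^{\pm1}$, where $E$ is the expansion of $L$. Sums and products of tame
functions are tame. A fixed linear map that does not lower degrees preserves
tameness.

It follows that the entries of the matrix $X$ of
Proposition~\ref{prop:ops}(3) are tame. Let $C$ be the substitution
$s\mapsto E(g_s)^{-1}sE(g_s)$. The part of $C$ that raises degrees by $j$
vanishes on $I^{j+1}$. Hence the same holds for $\theta=\sum_i(1-C)^i$, and
$\theta$ preserves tameness.

Represent $\tau_d(L)$ by a fixed matrix $X_0$ with $\varepsilon(X_0)=1$. By
Proposition~\ref{prop:ops}, $\tau_d(\Phi_{L,p}(g))$ is represented by
$\theta(X_0\oplus X)$ followed by the substitution $s\mapsto p(s)$. This
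matrix has tame entries and augmentation $1$. The expansions of the hoops are
the series $\theta E(g_x)$ followed by the same substitution, and are tame
too. Now $\zeta$, $Z$ and $\det\varrho(\tau_4)$ are obtained from these by
sums, products and degree-preserving linear maps.
\end{proof}

\subsection{Diagrams and Their Relations}
Since the meridians generate $H_1(G_L)$, the group $\calF_k/\calF_{k+1}$ is
spanned by \emph{diagrams}. A diagram consists of $L$, $p$, and a word
$\alpha_i$ in the alphabet $S$ for each slot $i$, of total length $k$. A
letter $s$ in $\alpha_i$ stands for $m_s-1$ in the $i$th factor of the group.
The diagram stands for $\Phi_{L,p}$ of the product of all these elements. A
\emph{bubble} is a balloon $b$ of $L$ such that $L=L'\ast t\epsilon_b$.

\begin{lemma}\label{lem:rel}
The following hold in $\calF_k/\calF_{k+1}$.
\begin{description}
\item[Splitting] For $s\in S$ one may add a bubble $b$ with $p(b)=p(s)$,
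rename any chosen occurrences of $s$ as $b$, and then sum over all ways of
dealing the letters of $\alpha_s$, in order, to the slots $s$ and $b$.
\item[Cap] Suppose a bubble $b$ occurs in no word. If $\alpha_b$ is empty then
$b$ may be erased. Otherwise the diagram vanishes.
\item[Conjugation] Suppose $b\neq c$ are bubbles and $\alpha_b=c\beta$. One
may replace $\alpha_b$ by $\beta$ and then apply the derivation
$b\mapsto cb-bc$ to the tensor product of all the words.
\item[Framing] A diagram vanishes if some $\alpha_s$ begins with $s$. It also
vanishes if some $\alpha_s$ ends with a bubble $b$ such that $\alpha_b$ is
empty and $p(b)=p(s)$.
\end{description}
\end{lemma}

\begin{proof}
\emph{Splitting.} $L$ is obtained from $L\ast t\epsilon_b$ by merging $b$ into
$s$. Let $g$ have entries in $G_L\ast\langle m_b\rangle$, and let $\bar g$ be
its image under $m_b\mapsto m_s$. Re-routing the merged balloon re-routes both
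parts. So $\Phi_{L,p}(\bar g)=\Phi_{L\ast t\epsilon_b,p}(g')$, where $g'$ is
$g$ with its $s$ entry copied into slot $b$. Copying is a group homomorphism,
and on $I^k/I^{k+1}$ it induces dealing.

\emph{Cap.} If no string or hoop links $b$, then $b$ can be pulled back along
its string. So $\Phi_{L,p}(g)$ does not depend on $g_b$, and $b$ is merged in
as a unit.

\emph{Conjugation.} Re-route the string of $b$ along $m_c$, and pull $b$ back
along it. This isotopy restores $L$, and makes $m_c^{-1}m_bm_c$ the standard
meridian of $b$. (It is the conjugation relation of \cite[Section~3.3]{BN}.)
So multiplying $g_b$ on the left by $m_c$ has the same effect on $\Phi_{L,p}$
as applying the automorphism $\phi\colon m_b\mapsto m_cm_bm_c^{-1}$ to all
entries of $g$. The map $\phi-1$ sends $I^{k-1}$ into $I^k$, and induces the
stated derivation.

\emph{Framing.} The end of a string can be turned around its balloon, so
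re-routing a balloon along its own meridian does nothing. This gives the first
claim. For the second, suppose $g_b=1$ and that $s$ has already been re-routed
along some element. Re-routing $b$ along $m_b$ does nothing. So re-routing $s$
along $m_b$ and merging it with $b$ is the same as re-routing both along $m_b$
and merging. That is re-routing the merged balloon along its own meridian,
which again does nothing.
\end{proof}

\subsection{Reduction to Words and Wheels}
Call a bubble $b$ \emph{bare} if $\alpha_b$ is empty. When a bare bubble
occurs only once we write it simply as the letter $p(b)\in T$. Call $b$ a
\emph{loop} if it occurs only once and $\alpha_b=\alpha b\beta$, with $\alpha$
and $\beta$ words of bare letters. We denote such a loop by
$W_u(\alpha,\beta)$, where $u=p(b)$, and we put $W_u(\alpha)=W_u(\alpha,1)$.

\begin{lemma}\label{lem:span}
$\calF_k/\calF_{k+1}$ is spanned by diagrams in which $L$ is the split union
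of a link $L_0$, bare bubbles, and loops $W_u(\alpha)$ with $\alpha$ nonempty.
In these diagrams each bubble occurs exactly once, and the slots of $L_0$ and
of $H$ contain only bare letters. In the ribbon case $L_0$ is empty. A loop
$W_u(\alpha)$ matters only through the cyclic word $\tr(u\alpha)$.
\end{lemma}

\begin{proof}
Apply Splitting to each of the $k$ occurrences of letters in turn, renaming
that occurrence by a new bubble. Now every letter that occurs is a new bubble,
and it occurs exactly once. Let $L_0$ be the original link. In the ribbon case
its balloons are bubbles, and we dispose of them using Cap.

Suppose a new bubble $b$ is not bare and does not occur in $\alpha_b$. Use
Conjugation to remove the letters of $\alpha_b$ one at a time. Each goes next
to the unique occurrence of $b$, in a different slot that was already
nonempty. In the end $b$ is bare, and all bare bubbles have stayed bare.
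Repeating this, we arrange that every new bubble that is not bare occurs in
its own word. Such a bubble occurs nowhere else, so it is a loop, and the
remaining slots contain only bare letters.

Conjugation and Framing give, for $v\in T$,
\begin{equation}\label{eq:W}
 W_u(v\alpha,\beta)=W_u(\alpha v,\beta)-W_u(\alpha,v\beta),
 \qquad W_u(1,\beta)=0.
\end{equation}
By induction on the length of $\beta$, the loops $W_u(\alpha)$ with $\alpha$
nonempty suffice.

It remains to prove that $W_v(u\alpha)=W_u(\alpha v)$ for every word
$\alpha=v_1\cdots v_r$, $r\geq0$. Consider two bubbles $b$, $c$ with $p(b)=u$,
$p(c)=v$, $\alpha_b=c$ and $\alpha_c=\alpha b$. We reduce this diagram in two
ways using Conjugation. Emptying the slot $b$ gives
$\alpha_c=\alpha cu-\alpha uc$. By~\eqref{eq:W} this is
\[ W_v(\alpha,u)-W_v(\alpha u)=-W_v(u\alpha). \]
Emptying the slot $c$ instead gives
\[ \alpha_b=\ad_{v_1}\cdots\ad_{v_r}([b,v])
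   =-\ad_{v_1}\cdots\ad_{v_r}\ad_v(b). \]
On the other hand, start from the loop $\alpha_b=v_1\cdots v_rvb$ and remove
its first letter $r+1$ times. The result is
$\alpha_b=\ad_{v_1}\cdots\ad_{v_r}\ad_v(b)$. So the second reduction equals
$-W_u(\alpha v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ft}]
(1) To a monomial of $\calA_k(T;H)$ assign the diagram with the given words in
the slots $H$ and one loop for each cyclic word. By Lemma~\ref{lem:span} this
defines a surjection
\[ \iota\colon\calA_k(T;H)\to\calF_k/\calF_{k+1}. \]
By Lemma~\ref{lem:tame}, $Z$ induces a map
$\gr Z\colon\calF_k/\calF_{k+1}\to\calA_k(T;H)\otimes\bbQ$.

The diagram of a monomial is obtained by $\ast$ and $tm$ from its loops and
from a trivial link carrying the hoops. By Theorem~\ref{thm:ext}, its $Z$ is
the product of the $Z$'s of these pieces. A word $v_1\cdots v_r$ on a hoop
contributes $(e^{v_1}-1)\cdots(e^{v_r}-1)$. A loop $W_u(v_1\cdots v_r)$
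contributes~\eqref{eq:wheel}: the terms that omit the letter $b$ are trivial
links by Cap, and they cancel. Hence $\gr Z\circ\iota$ is the inclusion
$\calA_k\subset\calA_k\otimes\bbQ$.

It follows that $\iota$ is an isomorphism, that $\gr Z$ is injective, and that
$\gr Z$ is rationally inverse to $\iota$. The last statement is what it means
for $Z$ to be a universal finite type invariant. If $\zeta(K)$ and $\zeta(K')$
agree through degree $d$, so do $Z(K)$ and $Z(K')$. Injectivity in the degrees
$0,\dots,d$, taken in turn, gives $K-K'\in\calF_{d+1}$. The converse is
Lemma~\ref{lem:tame}.

(2) Let $T=\{u\}$, and let $\calC$ be the set of ribbon-move classes of
2-knots. In a diagram as in Lemma~\ref{lem:span}, Framing shows that the
diagram vanishes unless all slots of $L_0$ are empty. So it is the connected
sum of a 2-knot $K$, namely $L_0$ merged into one balloon, with the diagram
$\iota(a)$ of a monomial $a$. Connected sum takes $\calF_1\times\calF_k$ into
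$\calF_{k+1}$, so only the class $[K]\in\calC$ matters. We obtain a surjection
$\bbZ\calC\otimes\calA_k\to\calF_k/\calF_{k+1}$.

The class of the balloon is constant on the image of each $\Phi_{L,p}$. Hence
the degree $d$ part of $K\mapsto[K]\otimes Z(K)$ is of type $\le d$. This
invariant sends $K\#\iota(a)$ to $[K]\otimes a$ plus terms of higher degree.
Conclude as in (1).

(3) The links $K_0$ and $K_1$ of Section~\ref{ssec:three} lie in the image of
one map $\Phi_{L,p}$, so they are ribbon-move equivalent. Both have $\zeta=0$.
By~\eqref{eq:nu} and Lemma~\ref{lem:tame}, they are separated by the invariant
$\nu$, which is of type $\le4$.
\end{proof}

\section{Odds and Ends}\label{sec:odds}

\subsection{Lifting Syzygies and the Proof of
Proposition~\ref{prop:flat}}\label{ssec:flat}
The plan is to show that every syzygy among the relations of $V_N$ lifts, to
all orders, to a larger group ring. The obstruction will be a torsion element
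of a torsion-free module.

\medskip\noindent{\bf Step 1: central extensions suffice.}
If $N'\ne N$, the kernel of $N'\to N$ meets the centre of $N'$ in a nontrivial
subgroup. This subgroup is pure in the centre, as $N$ is torsion-free, so it
contains a primitive element $z$ of the centre. The quotient of $N'$ by its
centre is torsion-free, and hence so is $N'/\langle z\rangle$. By induction on
the Hirsch length we may assume that $N=N'/\langle z\rangle$. We must then
prove that $z-1$ acts injectively on $V_{N'}$.

\medskip\noindent{\bf Step 2: an auxiliary group.}
In this step $V_N$, $\Omega_N$, $I$ and $\Sigma=1+I$ are taken over $\bbZ N$.
Let $G_0=\ker(G\to N)$. Its abelianization is $H_1(Y;\bbZ N)$, on which $N$
acts by conjugation, and there is an exact sequence
$0\to G_0^{ab}\to\Omega_N\to I\to0$. Put $A=\Sigma^{-1}G_0^{ab}$. By
Lemmas~\ref{lem:small} and~\ref{lem:H2}, localization gives
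\[ 0\to A\to(\Sigma^{-1}\bbZ N)^T\to\Sigma^{-1}I\to0. \]
All three terms are torsion-free abelian groups. So $A_\kk=A\otimes\kk$ embeds
in $(\Sigma^{-1}\bbZ N)^T\otimes\kk$. The latter is a direct limit of free
$\kk N$-modules, because $\Sigma^{-1}\bbZ N$ is the directed union of the
modules $\bbZ N\sigma^{-1}$.

Let $\Gamma$ be the extension of $N$ by $A$ obtained by pushing
$G_0\to G\to N$ out along $G_0\to A$. The map $G\to N'$ restricts to a
conjugation-invariant homomorphism $G_0\to\langle z\rangle$. It factors
through $A$, since $\Sigma$ acts as the identity on a trivial module. So we
have homomorphisms
\[ G\to\Gamma\to N'\to N. \]

\medskip\noindent{\bf Step 3: torsion-freeness.}
Return to coefficients in $\kk$, and let $\pp=\ker(\kk\Gamma\to\kk N)$. As $A$
is torsion-free abelian, the $j$th graded piece of $\kk A$ with respect to its
augmentation ideal is $\Sym^jA_\kk$. Therefore
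\[ \pp^j/\pp^{j+1}\cong\Sym^jA_\kk\otimes_\kk\kk N, \]
where $N$ acts diagonally on the left, and on the second factor on the right.
In particular $\pp^j/\pp^{j+1}$ is a free right $\kk N$-module. We claim that
\begin{equation}\label{eq:tf}
 (\pp^j/\pp^{j+1})\otimes_{\kk N}V_N=\Sym^jA_\kk\otimes_\kk V_N
 \quad\text{is torsion-free over $\kk N$ for $j\ge1$.}
\end{equation}
Indeed, $\Sym^j$ of a free $\kk N$-module has a basis of nonempty finite
multisets. The group $N$ permutes them freely, because it is torsion-free. So
this symmetric power is free, and so is its diagonal tensor product with any
module. By Step~2, the module in~\eqref{eq:tf} embeds in a direct limit of
such free modules.

\medskip\noindent{\bf Step 4: lifting.}
Let $\partial_2$ and $\partial_3$ be the boundary matrices of the pair $(Y,W)$
over $\kk G$. We use them over the group rings of $\Gamma$, $N'$ and $N$ as
well. The matrix $\partial_2$ is finite and presents $V$, and
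$\partial_3\partial_2=0$. A \emph{syzygy} is a row vector $\bar x$ over
$\kk N$ with $\bar x\partial_2=0$. We write $x\in\pp^j$ if all entries of the
vector $x$ lie in $\pp^j$. We prove the following by induction on $j\ge1$.
\begin{quote}
$(\star_j)$\quad Every syzygy has a lift $x$ over $\kk\Gamma$ with
$x\partial_2\in\pp^j$.
\end{quote}
For $j=1$ any lift will do. Assume $(\star_j)$. We first show:
\begin{quote}
$(\dagger)$\quad If $y\in\pp$ and $y\partial_2\in\pp^j$, then there is
$y'\in\pp^j$ with $y'\partial_2\equiv y\partial_2\bmod\pp^{j+1}$.
\end{quote}
Suppose that $y\in\pp^i$ with $1\le i<j$. The class of $y$ modulo $\pp^{i+1}$
is killed by $\partial_2$. Since $\pp^i/\pp^{i+1}$ is a free right
$\kk N$-module, this class is a combination of syzygies with coefficients in
$\pp^i/\pp^{i+1}$. So $y\equiv\sum_na_nx_n\bmod\pp^{i+1}$, where
$a_n\in\pp^i$ and the $x_n$ are lifts as in $(\star_j)$. Subtracting
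$\sum_na_nx_n$ moves $y$ into $\pp^{i+1}$. It changes $y\partial_2$ by an
element of $\pp^{i+j}\subset\pp^{j+1}$. Repeating this proves $(\dagger)$.

Now let $\bar x$ be a syzygy, with a lift $x$ as in $(\star_j)$. The module
$H_2(Y,W;\kk N)$ is small. So there is a nonzero $\bar\sigma\in\kk N$ with
$\bar\sigma\bar x=\bar w\partial_3$ for some $\bar w$. Choose lifts $\sigma$
and $w$, and put $y=\sigma x-w\partial_3$. Then $y\in\pp$ and
$y\partial_2=\sigma x\partial_2\in\pp^j$. By $(\dagger)$, the element
$\bar\sigma$ kills the class of $x\partial_2$ in the cokernel of $\partial_2$
over $\pp^j/\pp^{j+1}$. This cokernel is the torsion-free
module~\eqref{eq:tf}, so the class of $x\partial_2$ is zero. That is,
$x\partial_2\equiv y''\partial_2\bmod\pp^{j+1}$ for some $y''\in\pp^j$. The
lift $x-y''$ proves $(\star_{j+1})$.

\medskip\noindent{\bf Step 5: conclusion.}
Let $y$ be a vector over $\kk N'$ whose class in $V_{N'}$ is killed by $z-1$,
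say $(z-1)y=x'\partial_2$. Then $x'$ reduces to a syzygy. The map
$\kk\Gamma\to\kk N'$ takes $\pp$ into the ideal generated by $z-1$. So for
each $j$, statement $(\star_{j+1})$ lets us write $x'=x+(z-1)w$, with
$x\partial_2$ divisible by $(z-1)^{j+1}$. Cancelling $z-1$ in the domain
$\kk N'$, we find that $y-w\partial_2$ is divisible by $(z-1)^j$. Thus the
class of $y$ lies in $(z-1)^jV_{N'}$ for every $j$.

The module $V_{N'}$ is Noetherian and $z$ is central, so the kernels of the
powers of $z-1$ stabilize. Hence $\ker(z-1)\cap(z-1)^jV_{N'}=0$ for large $j$,
and the class of $y$ is zero.\qed

\subsection{What Remains Open}
We do not know whether $\Kz\to\Kr$ is injective. By Theorem~\ref{thm:ext} and
\cite[Theorem~1.2]{BN}, no rational finite type invariant of $\Kz$ can show
that it is not.

For non-ribbon KBHs with two or more balloons, the counterexample in
Theorem~\ref{thm:ft}(3) uses torsion coefficients. We do not know whether
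$\zeta$ and the ribbon-move class determine all \emph{rational} finite type
invariants there. By Lemma~\ref{lem:span}, the question is about the diagrams
in which some slot of $L_0$ is nonempty. We make no claim about the relation
with BF theory conjectured in \cite[Section~8]{BN}.

\subsection{Notational Conventions}
As in~\cite{BN}, $a\sslash f$ means $f(a)$, and $(x\to a)$ is the function
taking the value $a$ at $x$. Modules are left modules unless stated otherwise.
Elements of free modules are row vectors, and matrices act on them from the
right. The lower central series is $\gamma_1G=G$,
$\gamma_{d+1}G=[G,\gamma_dG]$. Statement numbers in~\cite{BN} are those of its
first arXiv version.

\end{document}
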